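\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks]{hyperref}

\newcommand\e{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{\textbf{A maximum principle proof of the uniqueness of topological Chern-Simons solutions with collapsing vortices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the self-dual Chern-Simons equation
\[
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{i=1}^N\delta_{p_i^\e}
\]
on a flat torus. Huang and Lin proved that its topological solution is unique for small $\e$ if the vortices collapse either slowly or quickly relative to $\e$. We give a short, self-contained proof, which compares one solution with the dilations of another. It needs no blow-up analysis and no uniqueness, non-degeneracy or classification theorem in $\mathbb R^2$. The proof is also quantitative: it suffices that each distance between two vortices is at most $\e/(KN^3)$ or at least $KN\e$, where $K$ is an absolute constant.
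\end{abstract}

\section{Introduction}

Let $\Omega$ be a flat two-dimensional torus of area one, and let $\e>0$. The subject of this paper is the equation
\begin{equation}\label{CS}
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{i=1}^N\delta_{p_i^\e}\quad\text{in }\Omega .
\end{equation}
The points $p_i^\e$, called vortices, are listed with multiplicity and may move with $\e$.

Equation \eqref{CS} describes the periodic self-dual states of the Abelian Chern-Simons model of Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. There $e^u$ is the squared modulus of the Higgs field, the vortices are its zeros, and $2\e$ is the coupling constant. A derivation can be found in \cite{Tbook}. Solutions $u_\e$ are said to be \emph{topological} if
\[
u_\e\to0\quad\text{a.e. in }\Omega\quad\text{as }\e\to0 .
\]
Uniqueness of the topological solution means that any two such sequences coincide for small $\e$.

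For fixed vortices, Caffarelli-Yang \cite{CY} constructed topological solutions, and Tarantello \cite{T96} showed that \eqref{CS} has a second solution. Uniqueness within the topological class is due independently to Choe \cite{Choe} and Tarantello \cite{T07}.

\smallskip\noindent
{\bf Theorem A.} {\it If the vortices do not depend on $\e$, then \eqref{CS} has exactly one topological solution for $\e$ below a threshold depending on the vortices.}
\smallskip

Huang-Lin \cite{HL} extended this to collapsing vortices. As in their paper, let $\e\to0$ along a sequence for which the points $p_i^\e$ converge and the limits
\[
d_{ij}=\lim_{\e\to0}\frac{|p_i^\e-p_j^\e|}{\e}\in[0,+\infty]
\]
exist. The relation $d_{ij}<+\infty$ divides the vortices into classes, which we call clusters. Our aim is a simpler proof of the main theorem of \cite{HL}.

\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{main}
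There is a constant $C(N)>0$ with the following property. Assume that each cluster satisfies one of the conditions
\begin{itemize}
\item[(a)] $d_{ij}\ge C(N)$ for any two different points $p_i^\e,p_j^\e$ of the cluster;
\item[(b)] $d_{ij}\le 1/C(N)$ for any two different points $p_i^\e,p_j^\e$ of the cluster.
\end{itemize}
Then, for small $\e$, a topological solution of \eqref{CS} exists and is unique.
\end{theorem}

The earlier proofs pass to a limit problem in the plane. Choe approximates topological solutions by sums of rescaled radial ones and inverts the linearized operator. Tarantello shows that they are strict local minima of the action. Huang-Lin blow up the normalized difference of two solutions, as Huang-Lee-Lin \cite{HLL} did for a system. Their convergence proof uses a Pohozaev identity and the description of entire solutions by Chan-Fu-Lin \cite{CFL}. Their conclusion, and the constant $C(N)$, come from the following result.

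\smallskip\noindent
{\bf Theorem B.} \cite{Choe} {\it Consider \eqref{CS} in $\mathbb R^2$ with $\e=1$. If the distances between different vortices are all large enough, or all small enough, in terms of $N$, then the solution vanishing at infinity is unique, and its linearized operator is an isomorphism from $H^2(\mathbb R^2)$ to $L^2(\mathbb R^2)$.}
\smallskip

We use none of these results. We work with a single value of $\e$ and prove the following statement, which implies Theorem \ref{main} with $C(N)=2KN^3$. Let $2\ell$ be the injectivity radius of $\Omega$, and write $p_i=p_i^\e$.

\begin{theorem}\label{quant}
There are an absolute constant $K\ge1$ and a number $\e_0=\e_0(N,\Omega)>0$ such that the following holds. If $0<\e<\e_0$ and, for each pair $i,j$,
\begin{equation}\label{gap}
|p_i-p_j|\le\frac{\e}{KN^3}\quad\text{or}\quad|p_i-p_j|\ge KN\e ,
\end{equation}
then \eqref{CS} has exactly one solution satisfying
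\begin{equation}\label{small}
\int_\Omega(1-e^u)^2\,dx\le\frac{\ell^2}4 .
\end{equation}
\end{theorem}

Note that both alternatives of \eqref{gap} may occur in the same cluster. The paper \cite{HL} also contains a gluing theorem, which is independent of Theorem \ref{main} and is not considered here.

Let us outline the proof. Rescale so that $\e=1$, and put $f(t)=e^t(1-e^t)$. The key fact is the elementary inequality
\begin{equation}\label{key}
f(t+a\ln\lambda)=\lambda^ae^t(1-\lambda^ae^t)\ge\lambda^2f(t)\qquad(t\le0,\ \ 0<\lambda\le1,\ \ 0\le a\le2).
\end{equation}
It says that $u(\lambda x)+a\ln\lambda$ is a subsolution wherever $u(\lambda x)$ is regular. Given two solutions $u$ and $v$, we center a disc at a vortex near the maximum of $u-v$. We dilate only the regular part of $u$, so that the vortices stay in place, and choose $\lambda$ so that the resulting function touches $v$ from below. Taking for $a$ a strictly concave function absorbs the error made by not moving the vortices, and rules out interior contact. Contact on the boundary is impossible because $u-v$ is far below its maximum there.

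The tools are classical. Comparison with dilations is known in free boundary problems as Lavrentiev's principle, and is a relative of the sliding method \cite{BN}. The case $a=2$ is the scaling symmetry of the Liouville equation. As in \cite{HL,HLL}, we start from a maximum point of $|u-v|$. The existence proof is that of \cite{CY}, whose uniformity in the vortices was observed in \cite{HL}. Lemma \ref{core} combines the Modica-Mortola inequality \cite{MM} with the choice of a good circle, as in the Courant-Lebesgue lemma.

Section 2 contains the construction of a solution and three short estimates. Both theorems are proved in Section 3.

\section{Preliminaries}

For $t\le0$ the function $f(t)=e^t(1-e^t)$ satisfies
\begin{equation}\label{f}
0\le f(t)\le\min\{\tfrac14,|t|\},\qquad f'(t)\ge-1,\qquad f'(t)\le-\tfrac14\ \text{ if }e^t\ge\tfrac34 .
\end{equation}
We set $f(-\infty)=0$. A solution $u$ of \eqref{CS} is smooth away from the vortices, and $u-2m\ln|x-p|$ is smooth near a vortex $p$ of multiplicity $m$. Hence $e^u$ is smooth, and so is the difference of two solutions. Since $f(t)<0$ for $t>0$, a solution has no positive maximum. This and integration of \eqref{CS} give
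\begin{equation}\label{flux}
u\le0,\qquad\int_\Omega f(u)\,dx=4\pi N\e^2 .
\end{equation}
Throughout, $C$ denotes an absolute constant which may change from line to line. We shall use the interior gradient estimate \cite[Theorem 3.9]{GT}: for $w\in C^2(B_r(x))$,
\begin{equation}\label{grad}
|\nabla w(x)|\le C\Big(\frac1r\sup_{B_r(x)}|w|+r\sup_{B_r(x)}|\Delta w|\Big).
\end{equation}

\begin{lemma}\label{exist}
There are $\e_1\in(0,1)$ and $C_1>0$, depending only on $N$ and $\Omega$, such that for $\e<\e_1$ and any vortices, \eqref{CS} has a solution with $\int_\Omega(1-e^u)^2\,dx\le C_1/|\ln\e|$.
\end{lemma}

\begin{proof}
Choose $r>0$ and a smooth $\chi\ge0$ with $\int_\Omega\chi=\frac12$ and $\chi\ge N$ in $B_r(0)$. The measure $4\pi\delta_0+8\pi(\chi-1)$ has total mass zero, so it equals $\Delta g$ for some function $g\le-1$. Put
\[
u_0=\sum_{i=1}^Ng(\cdot-p_i),\qquad\mu=4\pi\sum_{i=1}^N\delta_{p_i}.
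\]
The function $\Delta u_0-\mu$ is nonnegative in $\bigcup_iB_r(p_i)$. Outside these discs it is at least $-8\pi N$, while $f(u_0)$ has a positive lower bound depending only on $N$ and $\Omega$. Thus $\Delta u_0+\e^{-2}f(u_0)\ge\mu$ for $\e<\e_1(N,\Omega)$.

Define $u_{k+1}\in L^1(\Omega)$ by
\[
(1-\e^2\Delta)u_{k+1}=u_k+f(u_k)-\e^2\mu .
\]
The operator $(1-\e^2\Delta)^{-1}$ preserves order, and $t+f(t)$ is nondecreasing and nonpositive for $t\le0$. By induction, $u_0\le u_1\le\dots\le0$. So $u_k$ converges in $L^1$ to a distributional solution $u\ge u_0$, which is a solution by elliptic regularity.

For $t>0$ we have $1-e^u\le e^tf(u)$ where $u\ge-t$, and $1\le|u_0|/t$ elsewhere. By \eqref{flux},
\[
\int_\Omega(1-e^u)^2\,dx\le4\pi N\e^2e^t+\frac Nt\|g\|_{L^1(\Omega)} .
\]
Take $t=|\ln\e|$.
\end{proof}

We now rescale by $1/\e$, keeping the names $u$ and $p_i$. Put $T=\Omega/\e$ and $L=\ell/\e$. Open discs of radius at most $2L$ in $T$ are Euclidean, and \eqref{CS} becomes
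\begin{equation}\label{one}
\Delta u+f(u)=4\pi\sum_{i=1}^N\delta_{p_i}\quad\text{in }T .
\end{equation}
The next lemma turns the integral condition \eqref{small} into a pointwise bound.

\begin{lemma}\label{core}
Let $u$ solve \eqref{one} and put $V=(1-e^u)^2$. If $0<d\le L$ and $B_d(x)$ contains no vortex, then
\[
V(x)\le\frac{17N}d+\frac1{3\pi L^2}\int_TV .
\]
\end{lemma}

\begin{proof}
Away from the vortices,
\[
|\nabla V|=2e^u(1-e^u)|\nabla u|\le e^u|\nabla u|^2+e^u(1-e^u)^2=\Delta e^u+f(u).
\]
Since $e^u$ is smooth on $T$, integration gives $\int_T|\nabla V|\le4\pi N$. Let $\overline V(r)$ be the mean of $V$ on $\partial B_r(x)$. By averaging, there are $r\in(d/2,d)$ and $s\in(L,2L)$ with
\[
\int_{\partial B_r(x)}|\nabla V|\le\frac{8\pi N}d,\qquad\overline V(s)\le\frac1{3\pi L^2}\int_TV .
\]
Now $u$ is superharmonic in $B_d(x)$, and $V$ is a decreasing function of $u\le0$. The oscillation of a function on a circle is at most half its total variation. Hence
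\[
V(x)\le\max_{\partial B_r(x)}V\le\overline V(r)+\frac{4\pi N}d .
\]
Finally,
\[
\overline V(r)-\overline V(s)\le\int_r^s\frac1{2\pi t}\Big(\int_{\partial B_t(x)}|\nabla V|\Big)dt\le\frac{4\pi N}{2\pi r}\le\frac{4N}d ,
\]
and $4\pi+4<17$.
\end{proof}

\begin{lemma}\label{decay}
Let $u$ and $v$ solve $\Delta w+f(w)=0$ in $\overline{B_r(x)}$, with values in $[\ln\frac34,0]$. Then
\[
|u(x)-v(x)|\le\frac{16}{r^2}\max_{\partial B_r(x)}|u-v| .
\]
\end{lemma}

\begin{proof}
By \eqref{f}, $\Delta(u-v)=c(y)(u-v)$ with $c\ge\frac14$. The function $b(y)=16+|y-x|^2$ satisfies $\Delta b=4\le cb$, and $b\ge r^2$ on $\partial B_r(x)$. The maximum principle gives $|u-v|\le r^{-2}b\,\max_{\partial B_r(x)}|u-v|$.
\end{proof}

The last lemma bounds the error made by dilating only the regular part of a solution. We write $B_r=B_r(0)$.

\begin{lemma}\label{error}
Let $u$ solve \eqref{one}, and let $p_1,\dots,p_m$ be the vortices in $B_r$, where $1<r\le2L$ and $m\ge1$. Suppose that $|p_i|\le\eta\le1/(10m)$ for $i\le m$. Put
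\[
Q(x)=\prod_{i=1}^m|x-p_i|^2,\qquad\tilde u=u-\ln Q .
\]
Then, for $x\in B_r$ and $0<\lambda\le1$,
\[
\big|\lambda^{2m}Q(x)e^{\tilde u(\lambda x)}-e^{u(\lambda x)}\big|\le4m\eta(1-\lambda).
\]
\end{lemma}

\begin{proof}
Let $y=\lambda x$ and $s=\max\{|y|,1\}$. Both $\lambda^{2m}Q(x)=\prod_i|y-\lambda p_i|^2$ and $Q(y)$ are products of $2m$ factors not exceeding $s+\eta$. Corresponding factors differ by at most $\eta(1-\lambda)$, so
\[
|\lambda^{2m}Q(x)-Q(y)|\le2m\eta(1-\lambda)(s+\eta)^{2m}.
\]
We also have
\[
e^{\tilde u(y)}\le e^{1/16}(s-\eta)^{-2m}.
\]
For $|y|\ge1$ this holds even without the factor $e^{1/16}$, because $u\le0$. For $|y|<1$ it then follows from the maximum principle, since $\tilde u+|y|^2/16$ is subharmonic. Multiply the two bounds and use
\[
e^{1/16}\Big(\frac{s+\eta}{s-\eta}\Big)^{2m}\le\exp\Big(\frac1{16}+\frac{4m\eta}{1-\eta}\Big)<2 .\qedhere
\]
\end{proof}

\section{Existence and uniqueness of topological solutions}

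\begin{proof}[\bf Proof of Theorem \ref{quant}]
Let $A\ge10^4$ be a large absolute constant, to be fixed below. The constants $C$ will not depend on $A$. Put
\[
K=4A^2,\qquad r_0=600N,\qquad R=AN,\qquad\eta=\frac1{KN^3}=\frac1{4NR^2}.
\]
Choose $\e_0\le\min\{\e_1,\ell/R\}$ so small that the solution of Lemma \ref{exist} satisfies \eqref{small} for $\e<\e_0$. It remains to prove uniqueness.

After rescaling, $L\ge R$, and each distance between vortices is at most $\eta$ or at least $2R$. Condition \eqref{small} becomes $\int_T(1-e^u)^2\le L^2/4$. Suppose that two different solutions $u,v$ of \eqref{one} satisfy it. Exchanging them if necessary, we find $x_0\in T$ with
\[
M:=\max_T|u-v|=(u-v)(x_0)>0 .
\]

\emph{Step 1. The maximum lies near a vortex.} Since $\frac{17}{600}+\frac1{12\pi}<\frac1{16}$, Lemma \ref{core} gives
\begin{equation}\label{good}
e^u,\ e^v\ge\tfrac34\quad\text{in }E:=\{x\in T:\ |x-p_i|\ge r_0\text{ for all }i\}.
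\end{equation}
If $x_0\in E$, then \eqref{f} gives $\Delta(u-v)=f(v)-f(u)>0$ at $x_0$, which is impossible at a maximum. So we may take a vortex as the origin and assume that $|x_0|<r_0$.

The vortices in $B_{2R}$, say $p_1,\dots,p_m$, satisfy $|p_i|\le\eta$. Hence $E$ contains the annulus $2r_0\le|x|\le2R-r_0$. With $Q$ as in Lemma \ref{error}, the functions $\tilde u=u-\ln Q$ and $\tilde v=v-\ln Q$ are smooth in $B_{2R}$, and $\Delta\tilde u=-f(u)$, $\Delta\tilde v=-f(v)$.

\smallskip
\emph{Step 2. Estimates near $\partial B_R$ and near the origin.} If $R/2-1\le|x|\le R+1$, then $\overline{B_{R/4}(x)}\subset E$. Applying Lemma \ref{decay} to the pairs $(u,v)$ and $(u,0)$, we get for such $x$
\begin{equation}\label{far}
|u(x)-v(x)|\le\frac{CM}{R^2},\qquad|u(x)|\le\frac C{R^2}.
\end{equation}
Since $|\Delta u|\le|u|$ there, \eqref{grad} with $r=1$ gives $|\nabla u|\le C/R^2$ for $R/2\le|x|\le R$. It follows that
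\begin{equation}\label{ray}
e^{u(\lambda x)}\le e^{u(x)}+\frac CR(1-\lambda)\qquad(|x|=R,\ \ 0<\lambda\le1).
\end{equation}
Indeed, for $\lambda\ge\frac12$ we integrate the gradient bound along a radius, and for $\lambda<\frac12$ we use $e^{u(\lambda x)}\le1\le e^{u(x)}+C/R^2$.

On $\partial B_{2r_0}$ we have $|\tilde u|\le1+2N\ln(3r_0)\le CN^2$ by \eqref{good}. As $|\Delta\tilde u|\le\frac14$, the maximum principle gives $|\tilde u|\le CN^2$ in $B_{2r_0}$. By \eqref{grad} with $r=r_0$,
\begin{equation}\label{near}
|\nabla\tilde u|\le CN\quad\text{in }B_{r_0}.
\end{equation}

\smallskip
\emph{Step 3. Comparison with a dilation.} For $x\in\overline{B_R}$ and $0<\lambda\le1$, set
\[
z_\lambda(x)=\tilde v(x)-\tilde u(\lambda x)-\big(2m+a(x)\big)\ln\lambda,\qquad a(x)=2-\frac{|x|^2}{R^2}\in[1,2].
\]
The minimum of $z_\lambda$ over $\overline{B_R}$ is continuous in $\lambda$. It equals $-M$ at $\lambda=1$ and tends to $+\infty$ as $\lambda\to0$. So there are $\lambda\in(0,1)$ and $x_1\in\overline{B_R}$ such that
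\[
z_\lambda\ge0\ \text{ in }\overline{B_R},\qquad z_\lambda(x_1)=0 .
\]
The equality gives $e^{v(x_1)}=\lambda^{a(x_1)}\lambda^{2m}Q(x_1)e^{\tilde u(\lambda x_1)}$. By Lemma \ref{error} and the choice of $\eta$,
\begin{equation}\label{touch}
\big|e^{v(x_1)}-\lambda^{a(x_1)}e^{u(\lambda x_1)}\big|\le\frac{1-\lambda}{R^2}.
\end{equation}
There are two cases.

\begin{itemize}
\item[(I)] $|x_1|<R$. The function $s(1-s)$ is $1$-Lipschitz on $[0,1]$, so \eqref{touch} and \eqref{key} give
\[
f(v(x_1))\ge\lambda^2f(u(\lambda x_1))-\frac{1-\lambda}{R^2}.
\]
Since $\Delta a=-4/R^2$ and $\ln\lambda\le\lambda-1$, we obtain
\[
\Delta z_\lambda(x_1)=-f(v(x_1))+\lambda^2f(u(\lambda x_1))+\frac{4\ln\lambda}{R^2}\le-\frac{3(1-\lambda)}{R^2}<0 .
\]
This is impossible at an interior minimum.

\item[(II)] $|x_1|=R$. Now $a(x_1)=1$. By \eqref{touch}, \eqref{ray} and $e^{u(x_1)}\ge\frac34$, for large $A$ we have
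\[
e^{v(x_1)}\le\lambda e^{u(x_1)}+\frac CR(1-\lambda)\le e^{u(x_1)}-\frac{1-\lambda}2 .
\]
Thus $1-\lambda\le2\big(e^{u(x_1)}-e^{v(x_1)}\big)$, and \eqref{good} and \eqref{far} yield
\[
1-\lambda\le\min\Big\{\frac12,\ \frac{CM}{R^2}\Big\}.
\]
In particular $|\ln\lambda|\le2(1-\lambda)$. From $z_\lambda(x_0)\ge0$, $|x_0|<r_0$ and \eqref{near}, we conclude that
\begin{align*}
M=\tilde u(x_0)-\tilde v(x_0)&\le\tilde u(x_0)-\tilde u(\lambda x_0)+(2N+2)|\ln\lambda|\\
&\le CN^2(1-\lambda)\le\frac C{A^2}\,M .
\end{align*}
This is impossible once $A$ is fixed large enough.
\end{itemize}
Both cases are excluded, so $u=v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $C(N)=2KN^3$. For small $\e$ every pair of vortices satisfies \eqref{gap}. This is trivial for repeated points, follows from (a) or (b) within a cluster, and follows from $d_{ij}=+\infty$ for points of different clusters.

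Let $u_\e$ be the solutions of Lemma \ref{exist}, and let $x\in\Omega$ be different from the limits of the $p_i^\e$. Fix $d\in(0,\ell]$ such that $B_d(x)$ contains no vortex for small $\e$. In the original variables, Lemma \ref{core} gives
\[
\big(1-e^{u_\e(x)}\big)^2\le\frac{17N\e}d+\frac{C_1}{3\pi\ell^2|\ln\e|}\longrightarrow0 .
\]
So the solutions $u_\e$ are topological.

If $v_\e$ are any topological solutions, then $\int_\Omega(1-e^{v_\e})^2\,dx\to0$ by dominated convergence. Hence both $u_\e$ and $v_\e$ satisfy \eqref{small} for small $\e$, and $v_\e=u_\e$ by Theorem \ref{quant}.
\end{proof}

\end{document}
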